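\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}

\title{\bf A Short Proof that Rank and Symmetric Rank \\ Agree for Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Seigal proved that every complex symmetric $4 \times 4 \times 4$ tensor has equal rank and symmetric rank. We give a short, self-contained proof, with no classification of cubic surfaces and no computer calculation. A cubic in $n \leq 4$ essential variables is a sum of $2n-1$ cubes. On the other hand, the rank inequality for a product of matrices shows that any decomposition of its tensor into fewer than $2n-1$ rank one terms splits into two symmetric parts. The theorem follows by induction. The same tools also give the equality of border rank and symmetric border rank.
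\end{abstract}

\section{Introduction}

A cubic form $f$ in $n$ complex variables can be written uniquely as $f(x) = T(x,x,x)$, where $T$ is a symmetric trilinear form on $\C^n$, that is, a symmetric $n \times n \times n$ tensor. When $n=4$, the form defines a cubic surface in $\P^3$. We identify $f$ with $T$ and compare two kinds of decomposition,
$$ T = \sum_{i=1}^r a_i \otimes b_i \otimes c_i \qquad \text{and} \qquad f = \sum_{i=1}^r l_i^3 , $$
in which $a_i, b_i, c_i, l_i$ are linear forms. The least possible $r$ in the first is the {\em rank}, $\rk T$. The least possible $r$ in the second is the {\em symmetric rank}, $\srk T$. Allowing limits of such sums gives the {\em border rank} and the {\em symmetric border rank}.

We always have $\rk T \leq \srk T$, and Comon's conjecture predicted equality~\cite{CGLM}. The conjecture is false. Counterexamples come from a method of Shitov~\cite{Sh} (see also the erratum~\cite{D}), and Lovitz has found one of size $27 \times 27 \times 27$~\cite{Lo}. For small tensors the conjecture is true, and the aim of this article is a simple proof of the following result.

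\begin{theorem}[Seigal~\cite{Se}] \label{rank}
Every complex cubic form in at most four variables has equal rank and symmetric rank.
\end{theorem}

The original proof starts from Friedland's theorem~\cite{F}, that equality holds when the rank exceeds the number of essential variables by at most one. It then runs through the classification of cubic surfaces, using Segre's results~\cite{S}, the substitution method, and computer algebra for twenty classes of singular surfaces. The closest later work is by Li~\cite{Li1,Li2}, who extends Friedland's theorem from an excess of one to an excess of three, in any number of variables. Li analyzes the configurations of the bivectors $a_i \wedge b_i$, and proceeds by removing cubes and splitting into small blocks. This implies Theorem~\ref{rank} once it is known that cubic surfaces have symmetric rank at most seven. Over $\C$, that bound is quoted in~\cite{Li2} from~\cite{Se}. Over the reals, it is deduced in~\cite{Li1} from Sylvester's Pentahedral Theorem and the classification of cubic curves.

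Like Li, we combine an upper bound with a splitting argument, but we rely on none of the results above. Our main new step is Lemma~\ref{key}, a single matrix inequality that replaces both Friedland's theorem and the case analysis beyond it. We also prove the upper bound directly. The following example shows the two situations that the proof must account for.

\begin{example}[The cubics $x^2y$ and $x^2y+z^2w$]
Up to scale, the tensor of $x^2 y$ is $x \otimes x \otimes y + x \otimes y \otimes x + y \otimes x \otimes x$. There are $2n-1=3$ terms, and no sum of one or two of them is symmetric. Adding the corresponding expression for $z^2 w$ gives a decomposition of a cubic surface with $2n-2=6$ terms. Again no term is symmetric, but now the terms fall into two symmetric groups, one for each of two skew lines in $\P^3$.
\end{example}

Our tools also give Seigal's result on border ranks.

\begin{theorem}[Seigal~\cite{Se}] \label{border}
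Every complex cubic form in at most four variables has equal border rank and symmetric border rank.
\end{theorem}

We use the following notation. For $v \in \C^n$, the {\em slice} $T_v$ is the symmetric matrix of the bilinear form $T(v,\cdot,\cdot)$. The derivative $f_v$ of $f$ in the direction $v$ is the quadratic form with matrix $3T_v$. A non-zero $v$ is a singular point of $f$ when $T_v v = 0$. The cubic is {\em concise} if $f_v \neq 0$ for all $v \neq 0$. Any non-zero cubic becomes concise after we change coordinates and discard the unused variables, and the variables that remain are called {\em essential}. This changes none of the four ranks, since unused variables can be set to zero in any decomposition. In a decomposition of a concise tensor, the forms $a_i$ have no common non-zero root, so $r \geq n$. Finally, {\em almost all} $t$ means all but finitely many $t \in \C$.

We prove Theorem~\ref{rank} in Section~\ref{ranks} and Theorem~\ref{border} in Section~\ref{borders}.

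\section{Ranks of cubic surfaces} \label{ranks}

Theorem~\ref{rank} is a consequence of two propositions, which we prove in the two subsections below.

\begin{proposition} \label{upper}
A cubic in $n \leq 4$ variables has symmetric rank at most $2n-1$.
\end{proposition}

\begin{proposition} \label{split}
Let a concise symmetric tensor in $n \leq 4$ variables be written as a sum of $r \leq 2n-2$ rank one tensors. Then the terms can be divided into two non-empty groups, each with a symmetric sum.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{rank}]
We show that $\srk T \leq r$ by induction on $r = \rk T$. We may assume that $T$ is non-zero and concise in $n \leq 4$ variables. If $r \geq 2n-1$, apply Proposition~\ref{upper}. Otherwise, Proposition~\ref{split} gives $T = T' + T''$, where $T'$ and $T''$ are symmetric, have rank less than $r$, and satisfy $\rk T' + \rk T'' \leq r$. By induction, $\srk T \leq \srk T' + \srk T'' \leq r$.
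\end{proof}

\subsection{Sums of cubes}

The bounds in Proposition~\ref{upper} are classical~\cite[\S\S96--97]{S}. We obtain them by subtracting cubes to remove one variable at a time, an idea also used in~\cite{BS,J,Li1}. On its own, this would give the bound $3+2+3=8$ for surfaces. We save a cube by moving a term $t m^3$ from one step to the next.

\begin{lemma} \label{remove}
Let $f$ be a concise cubic in $n \geq 3$ variables. There exist a vector $v$ and linearly independent linear forms $l_1, \ldots, l_k$, with $1 \leq k \leq n-1$ and all $l_i(v) \neq 0$, such that
$$ f = l_1^3 + \cdots + l_k^3 + g \qquad \text{and} \qquad g_v = 0 . $$
Thus $g$ is a cubic in $n-1$ variables, a basis of the linear forms that vanish at $v$. Without changing $v$ or the span $W = \langle l_1, \ldots, l_k \rangle$, we can arrange that $\langle l_1, \ldots, l_{k-1} \rangle$ avoids any given finite set of non-zero linear forms.
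\end{lemma}

\begin{proof}
The set $\{ v : \det T_v = 0 \}$ contains a hypersurface. If $f$ were singular along a hypersurface, it would have a repeated factor, and $f = l^2 m$ is not concise. So there is a $v$ with $\det T_v = 0$ and $T_v v \neq 0$. Write $f_v = y_1^2 + \cdots + y_k^2$ with linearly independent linear forms $y_i$. Then $1 \leq k \leq n-1$, and the numbers $y_i(v)$ are not all zero.

We may replace $y = (y_1, \ldots, y_k)\tr$ by $Ry$ for any $R \in SO_k(\C)$. This multiplies by $R$ both the vector $y(v)$ and the coordinate vector of each form in $W = \langle y_1, \ldots, y_k \rangle$. A general $R$ makes all entries of finitely many given non-zero vectors non-zero: the variety $SO_k(\C)$ is irreducible, and any one entry is made non-zero by a signed permutation matrix. Hence we may assume that all $y_i(v) \neq 0$, and that each given form in $W$ involves $y_k$. Put $l_i = y_i / \sqrt[3]{3 y_i(v)}$. Then $(l_i^3)_v = y_i^2$, so $g = f - \sum l_i^3$ has $g_v=0$.
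\end{proof}

Next we use the simplest case of Bertini's theorem. For a cubic $g$ and a linear form $m \neq 0$, and for almost all $t$,
\begin{equation} \label{bertini}
\text{every singular point of $g + t m^3$ is a singular point of $g$ at which $m=0$.}
\end{equation}
Indeed, a singular point with $m=1$ makes $-t$ a critical value of the polynomial $g|_{m=1}$. A polynomial has finitely many critical values, since it is constant on each component of its critical locus. At points with $m=0$, the two cubics have the same gradient.

\begin{lemma} \label{pencil}
Let $g$ be a cubic and $m$ a non-zero linear form, both in $n$ variables.
\begin{enumerate}
\item[(a)] If $n=2$ and $m^2$ does not divide $g$, then $\srk(g + t m^3) \leq 2$ for almost all $t$.
\item[(b)] If $n=3$ and $m$ does not divide $g$, then $\srk(g + t m^3) \leq 4$ for almost all $t$.
\end{enumerate}
In particular, binary and ternary cubics have symmetric rank at most three and five, respectively.
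\end{lemma}

\begin{proof}
(a) By~\eqref{bertini}, the cubic $g + tm^3$ has three distinct roots for almost all $t$. It then equals $x^3+y^3$ in suitable coordinates. Every $g \neq 0$ admits such an $m$, so $\srk g \leq 3$.

(b) First observe that, for a binary cubic $c$,
\begin{equation} \label{cusp}
\srk \big( x^2 z + c(x,y) \big) \leq 4 \quad \text{if the monomial $y^3$ occurs in $c$.}
\end{equation}
This is because completing the cube in $y$ leaves one cube and a binary cubic $x^2 z'$.

We claim that a ternary cubic $h$ with $\srk h \geq 5$ equals $x^2 z + x y^2$ in suitable coordinates. Since binary cubics need at most three cubes, $h$ is concise and Lemma~\ref{remove} has $k=2$. It gives $h = l_1^3 + l_2^3 + b$ with $b_v = 0$. Choose a non-zero $x \in \langle l_1, l_2 \rangle$ with $x(v)=0$. Then
$$ h = (l_1^3 + l_2^3 - t x^3) + (b + t x^3) $$
is a sum of two binary cubics, and (a) gives $\srk h \leq 4$ unless $x^2$ divides $b$. So $h = x^2 z + c(x,y)$ with $y = l_1$. By~\eqref{cusp}, the monomial $y^3$ does not occur in $c$. After absorbing the multiples of $x^2$ into $x^2z$, we have $h = x^2 z + \alpha x y^2$. Conciseness shows that $x,y,z$ are independent and $\alpha \neq 0$, which proves the claim.

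If some $g + tm^3$ has symmetric rank five or more, we replace $g$ by it and so assume that $g = x^2 z + xy^2$. The only singular point of $g$ is $(0:0:1)$. If $m$ does not vanish there, then $g+tm^3$ is non-singular for almost all $t$ by~\eqref{bertini}, and the claim shows that its symmetric rank is at most four. Otherwise $m$ is a form in $x$ and $y$. It involves $y$, since it does not divide $g$, and~\eqref{cusp} applies for all $t \neq 0$. This proves (b), and the bound five follows as in (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
By Lemma~\ref{pencil}, we may assume that $f$ is concise in four variables. Apply Lemma~\ref{remove}. If $k \leq 2$, then $\srk f \leq 2+5$. If $k=3$, let $u \neq 0$ be a common root of the forms in $W$. The quadric $f_u$ is non-zero, so it has at most two linear factors up to scale. We arrange that $\langle l_1, l_2 \rangle$ contains neither.

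Choose a non-zero $m \in \langle l_1, l_2 \rangle$ with $m(v) = 0$, so that $g$ and $m$ are forms in the same three variables. If $m$ divided $g$, it would divide $g_u = f_u$, because $m(u)=0$. Hence it does not, and Lemma~\ref{pencil} shows that, for almost all $t$, the expression
$$ f = l_3^3 + (l_1^3 + l_2^3 - t m^3) + (g + t m^3) $$
gives $\srk f \leq 1 + 2 + 4 = 7$.
\end{proof}

\subsection{Splitting short decompositions}

We begin with the key lemma, which holds for every $n$. The block matrix in its proof is Ottaviani's form~\cite{O} of Strassen's equations~\cite{St}. It is normally built from three different slices in order to bound the rank. We build it from one slice repeated three times, in order to compare the factors of a decomposition. For splitting as a general approach to tensor decompositions, see Lovitz and Petrov~\cite{LP}.

\begin{lemma} \label{key}
Let $T = \sum_{i=1}^r \lambda_i \, a_i \otimes b_i \otimes c_i$ be a symmetric tensor on $\C^n$, with all $\lambda_i \neq 0$. Suppose that $T_p$ is invertible and that $a_i(p) = b_i(p) = c_i(p) = 1$ for all $i$. Then
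$$ \dim \{ q \in \C^n : a_i(q) = b_i(q) = c_i(q) \text{ for all } i \} \geq 2n - r . $$
\end{lemma}

\begin{proof}
Let $A, B, C$ be the $r \times n$ matrices with rows $a_i, b_i, c_i$, let $\Lambda = \operatorname{diag}(\lambda_i)$, and let $Q = T_p$. Inserting $p$ into each of the three arguments of $T$ gives
$$ A\tr \Lambda B = A\tr \Lambda C = B\tr \Lambda C = Q = Q\tr . $$
It follows that
$$ M\tr \begin{bmatrix} 0 & \Lambda \\ -\Lambda & 0 \end{bmatrix} M = \begin{bmatrix} 0 & Q & -Q \\ -Q & 0 & Q \\ Q & -Q & 0 \end{bmatrix}, \qquad \text{where} \quad M = \begin{bmatrix} A & -B & 0 \\ 0 & B & -C \end{bmatrix} . $$
Since $Q$ is invertible, this product has kernel $\{ (q,q,q) : q \in \C^n \}$ and rank $2n$. Its middle factor is invertible of size $2r$, so Sylvester's rank inequality gives $2n \geq 2 \rk M - 2r$. Therefore $\dim \ker M \geq 3n - (n+r) = 2n-r$. Every vector in $\ker M$ lies in the kernel of the product. It thus has the form $(q,q,q)$, and it satisfies $Aq = Bq = Cq$.
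\end{proof}

To apply the lemma we need an invertible slice. Its existence is the cubic case of the theorem of Gordan and Noether on vanishing Hessians~\cite{GN}. We include a direct proof.

\begin{lemma} \label{hessian}
A concise cubic in $n \leq 4$ variables has an invertible slice.
\end{lemma}

\begin{proof}
By adding cubes of new variables, we may assume that $n=4$. Suppose that every slice is singular. Choose $p$ with $f(p)=1$ such that $T_p$ has the largest possible rank. Let $v$ be a non-zero vector in $\ker T_p$, and let $E$ be a complement to $\ker T_p$. For any $q$, the determinant of the bilinear form $T_{p + t q}$ on $E \oplus \C v$ vanishes for all $t$. Its coefficient of $t$ is $T(q,v,v) \det (T_p|_E)$, so $T(\cdot,v,v) = 0$.

Take a basis $p, e, e', v$ whose last three vectors span the hyperplane $T(p,p,\cdot)=0$. In the corresponding coordinates $w,x,y,z$, we have
$$ f = w^3 + w \, g(x,y) + z \, s(x,y) + h(x,y) . $$
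The Hessian determinant of $f$, which is zero by assumption, equals
$$ (g_x s_y - g_y s_x)^2 - 6w \, ( s_y^2 f_{xx} - 2 s_x s_y f_{xy} + s_x^2 f_{yy} ) . $$
The quadric $s = f_z$ is non-zero, so we may take $s = xy$ or $s = x^2$. In the first case, the determinant contains the term $12wxyz$. In the second case it is $4x^2 (g_y^2 - 6w f_{yy})$, which forces $g_y = 0$ and $f_{yy} = 0$. But then $f_y$ is a scalar multiple of $x^2 = f_z$, contradicting conciseness.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
Let the terms be $a_i \otimes b_i \otimes c_i$. There are at least two, since $n \leq r \leq 2n-2$. If some term has three proportional factors, it is symmetric and we separate it from the rest. We may therefore assume that each subspace
$$ L_i = \{ v \in \C^n : a_i(v) = b_i(v) = c_i(v) = 0 \} $$
has dimension at most $n-2$. When $n=4$, any three of the $L_i$ lie on a quadric, because they impose at most nine conditions on its ten coefficients. We fix one such quadric for each triple. By Lemma~\ref{hessian}, a general $p \in \C^n$ has the following properties.
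\begin{enumerate}
\item[(i)] The slice $T_p$ is invertible, and no $a_i$, $b_i$ or $c_i$ vanishes at $p$.
\item[(ii)] No proper subspace of the form $(L_i \cap L_k) + L_j$ contains $p$, where $i=k$ is allowed.
\item[(iii)] If $n=4$, none of the fixed quadrics contains $p$.
\end{enumerate}

By (i), we can pull scalars $\lambda_i$ out of the terms so that Lemma~\ref{key} applies. Since $2n-r \geq 2$, there is a vector $q$, independent of $p$, at which $a_i$, $b_i$ and $c_i$ take a common value $d_i$ for each $i$. In other words,
$$ q - d_i \, p \in L_i \qquad \text{for all } i , $$
and the projective line through $p$ and $q$ meets every $\P(L_i)$. The $d_i$ are not all equal, because the $a_i$ have no common non-zero root.

Suppose that $d_i = d_k \neq d_j$. Subtracting $q - d_j p$ from $q - d_i p$ shows that $p \in (L_i \cap L_k) + L_j$. By (ii) this subspace is $\C^n$, while its dimension is at most $2(n-2)$. Hence
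$$ n = 4, \qquad L_i = L_k, \qquad \C^4 = L_i \oplus L_j . $$
If the $d_i$ took three different values, the line through $p$ and $q$ would meet one of the fixed quadrics in three points. It would then lie on that quadric, contrary to (iii).

So the $d_i$ take exactly two values, and these divide the terms into two groups. We have $L_i = L$ in the first group and $L_i = L'$ in the second, where $\C^4 = L \oplus L'$. Let $\pi$ be the projection onto $L'$ with kernel $L$. Composition with $\pi$ fixes the linear forms of the first group and kills those of the second. The sum of the first group is therefore $T(\pi \, \cdot, \pi \, \cdot, \pi \, \cdot)$. This is symmetric, and hence so is the sum of the second group.
\end{proof}

This completes the proof of Theorem~\ref{rank}.

\section{Border ranks of cubic surfaces} \label{borders}

The proof of Theorem~\ref{border} in~\cite{Se} compares equations of secant varieties by computer. We use instead the normalization from Lemma~\ref{key}. The next statement also follows from a more general result of Ma\'ndziuk and Ventura~\cite[Corollary~5.4]{MV}, proved by border apolarity.

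\begin{lemma} \label{minimal}
If a concise cubic in $n \leq 4$ variables has border rank $n$, then it has symmetric border rank $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hessian}, some slice $Q = T_p$ is invertible. Let $T'$ tend to $T$ through sums of $n$ rank one tensors. The three matrices obtained by inserting $p$ into an argument of $T'$ tend to $Q$, so they are eventually invertible. Then no factor of any term vanishes at $p$, and we can write $T' = \sum_{i=1}^n \lambda_i \, a_i \otimes b_i \otimes c_i$ with $a_i(p) = b_i(p) = c_i(p) = 1$. In the notation of Lemma~\ref{key}, the three matrices are $A\tr \Lambda B$, $A\tr \Lambda C$ and $B\tr \Lambda C$. Hence $A,B,C$ are invertible, and
$$ B^{-1} A = (C\tr \Lambda B)^{-1} (C\tr \Lambda A) \qquad \text{and} \qquad C^{-1} A = (B\tr \Lambda C)^{-1} (B\tr \Lambda A) $$
tend to the identity. Thus $\sum_{i=1}^n \lambda_i \, a_i(x)^3 = T'(x, B^{-1}Ax, C^{-1}Ax)$ tends to $f(x)$.
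\end{proof}

\begin{proof}[Proof of Theorem~\ref{border}]
We may assume that $f$ is concise in $n \leq 4$ variables. Its border rank is at least $n$, because its $n \times n^2$ flattening has rank $n$. By Lemma~\ref{minimal}, it is enough to show that the symmetric border rank is at most $n+1$. For $n \leq 2$ this follows from Proposition~\ref{upper}, and for $n=3$ from Lemma~\ref{pencil}(b) by letting $t$ tend to zero.

For $n=4$ we need the classical fact that sums of five cubes are dense. Put $s = x_1+x_2+x_3+x_4$. At the point $(x_1,x_2,x_3,x_4,s)$, the differential of $(l_1, \ldots, l_5) \mapsto \sum l_i^3$ has image spanned by the cubics $x_i^2 x_j$ and $s^2 x_j$. Modulo the former, $s^2 x_j$ is twice the sum of the three squarefree cubic monomials containing $x_j$. These four sums are linearly independent. So the differential is surjective, and the map has dense image.
\end{proof}

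We end with a question. The bound in Proposition~\ref{upper} fails for large $n$ by a dimension count, and Lemma~\ref{hessian} fails for $x_1^2 x_3 + x_1 x_2 x_4 + x_2^2 x_5$. However, Lemma~\ref{key} places no restriction on $n$. Does Proposition~\ref{split} hold in any number of variables?

\begin{small}
\begin{thebibliography}{99}

\bibitem{BS} A.~Bia{\l}ynicki-Birula and A.~Schinzel, {\em Representations of multivariate polynomials by sums of univariate polynomials in linear forms}, Colloq. Math. 112 (2008), 201--233.

\bibitem{CGLM} P.~Comon, G.~Golub, L.-H.~Lim and B.~Mourrain, {\em Symmetric tensors and symmetric tensor rank}, SIAM J. Matrix Anal. Appl. 30 (2008), 1254--1279.

\bibitem{D} J.~Draisma, {\em Erratum: A counterexample to Comon's conjecture}, SIAM J. Appl. Algebra Geom. 8 (2024).

\bibitem{F} S.~Friedland, {\em Remarks on the symmetric rank of symmetric tensors}, SIAM J. Matrix Anal. Appl. 37 (2016), 320--337.

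\bibitem{GN} P.~Gordan and M.~Noether, {\em Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet}, Math. Ann. 10 (1876), 547--568.

\bibitem{J} J.~Jelisiejew, {\em An upper bound for the Waring rank of a form}, Arch. Math. 102 (2014), 329--336.

\bibitem{Li1} J.~Li, {\em Upper bounds on the Comon rank gap of real symmetric third-order tensors}, arXiv:2610.14002 (2026).

\bibitem{Li2} J.~Li, {\em Upper bounds on the Strassen CP rank gap and symmetric rank gap of third-order tensors}, arXiv:2611.04502 (2026).

\bibitem{Lo} B.~Lovitz, {\em A $27 \times 27 \times 27$ counterexample to Comon's conjecture}, arXiv:2609.28292 (2026).

\bibitem{LP} B.~Lovitz and F.~Petrov, {\em A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma 11 (2023), e27.

\bibitem{MV} T.~Ma\'ndziuk and E.~Ventura, {\em Symmetrization maps and minimal border rank Comon's conjecture}, arXiv:2411.05721 (2024).

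\bibitem{O} G.~Ottaviani, {\em Symplectic bundles on the plane, secant varieties and L\"uroth quartics revisited}, Quad. Mat. 21 (2007), 315--352.

\bibitem{S} B.~Segre, {\em The Non-singular Cubic Surfaces}, Oxford University Press, 1942.

\bibitem{Se} A.~Seigal, {\em Ranks and symmetric ranks of cubic surfaces}, J. Symbolic Comput. 101 (2020), 304--317; arXiv:1801.05377.

\bibitem{Sh} Y.~Shitov, {\em A counterexample to Comon's conjecture}, SIAM J. Appl. Algebra Geom. 2 (2018), 428--443.

\bibitem{St} V.~Strassen, {\em Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983), 645--685.

\end{thebibliography}
\end{small}

\end{document}
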